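\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cB}{\mathcal B}
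\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\hR}{\widehat R}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title{Spectral measure of empirical autocovariance matrices\\
of linear processes with a bounded spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the empirical autocovariance matrices of an $N$-dimensional linear
process observed over a window whose length is proportional to $N$. For complex
innovations satisfying mild moment and density conditions, we show that the
spectral measure has a deterministic equivalent as soon as the spectral density
is uniformly bounded. The spectral density may be singular or discontinuous, the
innovations need not be Gaussian, the lag is arbitrary, and the summation need
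not be circular. This removes the non-degeneracy and continuity assumptions from
a theorem of Bose and Hachem, and gives the two extensions that they
anticipated. Real processes are covered under a weak non-degeneracy condition.
To control the small singular values, we find a similarity that makes the
linearized matrix well invertible, and then reduce the condition number of this
similarity.
\end{abstract}

\section{Background, assumptions and results}

\subsection{Background}

For each $N\geq1$, consider the $\CC^N$-valued linear process
\[
\bs x_k=\sum_{j\in\ZZ}B_j\,\bs\xi_{k-j},\qquad k\in\ZZ .
\]
The matrices $B_j\in\CC^{N\times N}$ are deterministic and square summable, and
may depend on $N$ in any way. The entries of the vectors $\bs\xi_k$ are
independent copies of a fixed variable $\xi$ with $\EE\xi=0$ and $\EE|\xi|^2=1$.
With $B(\theta)=\sum_je^{\imath j\theta}B_j$, the spectral density is
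$S(\theta)=B(\theta)B(\theta)^*$, and the autocovariances are
\[
R_L=\EE\,\bs x_L\bs x_0^*=\frac1{2\pi}\int_0^{2\pi}e^{-\imath L\theta}S(\theta)\,d\theta .
\]
Every centered stationary Gaussian process that has a spectral density, and is
real or circularly symmetric, has this form in law: take $B=S^{1/2}$.

The process is observed at $n=n_N$ consecutive times, where
\begin{equation}\label{ratio}
0<\inf_N N/n\leq\sup_N N/n<\infty .
\end{equation}
Given a deterministic matrix $A\in\CC^{n\times n}$ with $\|A\|\leq1$, put
\[
X=n^{-1/2}\begin{bmatrix}\bs x_0&\cdots&\bs x_{n-1}\end{bmatrix},\qquad
\hR=XAX^*,\qquad \mu_N=\frac1N\sum_{i=1}^N\delta_{\lambda_i(\hR)} .
\]
When $A$ is the $L$-th power of the nilpotent shift, $\hR$ is the ordinary
empirical autocovariance matrix $n^{-1}\sum_{\ell<n-L}\bs x_{\ell+L}\bs x_\ell^*$.
When $A$ is the $L$-th power of the cyclic shift, it is the circular version, in
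which the indices are read modulo $n$. These matrices are not Hermitian for
$L\geq1$. We want to describe $\mu_N$ as $N\to\infty$.

For white noise, the limit was found by Bose and Hachem \cite{BH20} in the
circular case and by Yao and Yuan \cite{YY} in the ordinary case. For dependent
observations, Hermitian functions of the autocovariance matrices were studied in
\cite{BB}. The only result on $\mu_N$ itself that we know of is the theorem of
Bose and Hachem \cite[Th.~8]{BH}. It gives a deterministic equivalent for
circularly symmetric Gaussian processes, a fixed lag and the circular sum. It
requires $S$ to be uniformly bounded, equicontinuous and non-degenerate. The two
main non-degeneracy conditions concern the smallest eigenvalue $s_{\min}(S)$:
\begin{equation}\label{nondeg}
\lim_{\delta\to0}\sup_N\mathrm{Leb}\{\theta:s_{\min}(S(\theta))\leq\delta\}=0,
\qquad \frac1N\int_0^{2\pi}\log s_{\min}(S(\theta))\,d\theta\to0 .
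\end{equation}
Bose and Hachem expected similar results for the ordinary sum and for
non-Gaussian series. We prove both extensions, and we show that in the complex
case uniform boundedness is the only assumption needed on $S$
(Theorem~\ref{main}).

Related models have seen much recent progress. Convergence to the Brown measure
is known for polynomials in Ginibre matrices \cite{Han1}, in GUE matrices
\cite{CKMYZ}, and in non-Gaussian i.i.d.\ matrices and their adjoints
\cite{Han2}. In these works the linearization has coefficients of a fixed size,
which rules out the matrices $A$ and $B_j$. Degenerate variance profiles are
treated in \cite{CHNR,Tik,HS}, for entries that are independent or correlated
only in transposed pairs. In our model all the entries of $X$ may be correlated,
their covariance may be singular, and $X$ occurs twice in $\hR$.

Following Girko's method (see \cite{BC}), we have to control the small singular
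values of $\hR-z$ for $z\neq0$. We split this into three problems:
\begin{itemize}
\item the contribution to the determinant of the extremely small singular values;
\item the mass near zero of the singular value distribution of a deterministic
model, with bounds that do not depend on $N$;
\item the distance between the random and the deterministic models at polynomial
scales.
\end{itemize}

\subsection{Assumptions}

\begin{assumption}\label{a-S}
$S_{\max}:=\sup_N\operatorname*{ess\,sup}_\theta\|S(\theta)\|<\infty$.
\end{assumption}

\begin{assumption}\label{a-xi}
$\EE|\xi|^4<\infty$, and $\xi$ has a density $f$ on $\CC$ (the \emph{complex
case}) or on $\RR$ (the \emph{real case}). Moreover, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $f$ has finite Fisher information, that is, $\sqrt f\in H^1$;
\item $f$ is bounded, and for some fixed $q$ we have $B_j=0$ whenever $|j|>N^q$.
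\end{enumerate}
\end{assumption}

Gaussian innovations satisfy (i). We do not require $\EE\xi^2=0$. Let
$\cR=\EE\vect X(\vect X)^*=n^{-1}[R_{k-\ell}]_{k,\ell=0}^{n-1}$ be the covariance
matrix of the sample. The last assumption is void in the complex case.

\begin{assumption}\label{a-real}
In the real case, the $B_j$ are real and $s_{\min}(\cR)\geq\exp(-N^{o(1)})$.
\end{assumption}

\subsection{Results}

We first define the deterministic equivalent. Choose finitely many matrices
$C_\alpha\in\CC^{N\times n}$ such that
\begin{equation}\label{kraus}
\sum_\alpha\vect C_\alpha(\vect C_\alpha)^*=\cR .
\end{equation}
Let $(c_\alpha)$ be free standard circular elements of a tracial von Neumann
algebra $(\mathscr A,\varphi)$, and put $\bs X=\sum_\alpha C_\alpha\otimes c_\alpha$.
We denote by $\tau$ the normalized trace on square matrices over $\CC$ or over
$\mathscr A$. The logarithmic potential of a measure $\mu$ is
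$U_\mu(z)=-\int\log|w-z|\,\mu(dw)$. Let $\bs\mu_N$ be the Brown measure
\cite{Brown} of $\bs XA\bs X^*$, which is the probability measure on $\CC$ with
\[
U_{\bs\mu_N}(z)=-\tau\log|\bs XA\bs X^*-z| .
\]
It depends only on $\cR$ and $A$.

Fix $z\neq0$, let $m=N+n$, and introduce the $m\times m$ linearization
\[
Y=\begin{bmatrix}0&X/z\\AX^*&0\end{bmatrix},\qquad M=I-Y .
\]
Define $\bs Y$ and $\bs M$ in the same way from $\bs X$. For $t\geq0$, write
$\Phi_t(M)=\tau\log(t^2+MM^*)$. Taking Schur complements gives
\begin{equation}\label{pot}
-U_{\mu_N}(z)=\log|z|+\frac m{2N}\Phi_0(M),\qquad
-U_{\bs\mu_N}(z)=\log|z|+\frac m{2N}\Phi_0(\bs M).
\end{equation}

Our first result says that the extremely small singular values are negligible.

\begin{theorem}\label{small}
Let Assumptions \ref{a-S}--\ref{a-real} hold. Fix $z\neq0$ and
$\beta\in(0,1/8]$, and let $\eta=\exp(-N^{2\beta})$. Then
\[
\PP\bigl[\Phi_\eta(M)-\Phi_0(M)>N^{-\beta/2}\bigr]\leq CN^{-3/2}.
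\]
\end{theorem}

The second result is a Wegner-type estimate for general semicircular pencils.
Lemma~\ref{cov} will show that it applies to our $\bs Y$, with $\kappa$
independent of $N$.

\begin{theorem}\label{wegner}
Let $\bs Y=\sum_\alpha V_\alpha\otimes s_\alpha$, where
$V_\alpha\in\CC^{m\times m}$ and the $s_\alpha$ are free standard semicircular
elements. Put $\cS(Q)=\sum_\alpha V_\alpha QV_\alpha^*$ and
$\cS^*(Q)=\sum_\alpha V_\alpha^*QV_\alpha$. Suppose that, for some $\kappa\geq1$,
\begin{equation}\label{dense}
\cS(Q)\leq\kappa\,\tau(Q)I\quad\text{and}\quad\cS^*(Q)\leq\kappa\,\tau(Q)I
\qquad\text{for all }Q\geq0 .
\end{equation}
Then there are $C,c>0$, depending only on $\kappa$, such that
\[
\Phi_t(1-\bs Y)-\Phi_0(1-\bs Y)\leq Ct^c,\qquad 0<t\leq1 .
\]
\end{theorem}

For a fixed pencil, power bounds of this kind go back to Shlyakhtenko and
Skoufranis \cite{SS}. The point here is that the constants do not depend on $m$,
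although $\cS$ is not bounded from below. The third result connects the two
models.

\begin{theorem}\label{compare}
Let Assumption \ref{a-S} hold, and let $\EE|\xi|^4<\infty$. For $z\neq0$ and
$0<t\leq1$,
\[
\var\Phi_t(M)\leq\frac C{N^2t^4},\qquad
|\EE\Phi_t(M)-\Phi_t(\bs M)|\leq\frac C{\sqrt N\,t^4}.
\]
\end{theorem}

Together, these three theorems give our main result.

\begin{theorem}\label{main}
Let Assumptions \ref{a-S}--\ref{a-real} hold. For each $z\neq0$ there are
$C,c>0$ such that
\begin{equation}\label{rate}
\PP\bigl[|U_{\mu_N}(z)-U_{\bs\mu_N}(z)|>N^{-c}\bigr]\leq CN^{-3/2}.
\end{equation}
The measures $\bs\mu_N$ are supported in a fixed disk, and for each bounded
continuous function $\phi:\CC\to\CC$,
\[
\int\phi\,d\mu_N-\int\phi\,d\bs\mu_N\xrightarrow[N\to\infty]{\text{a.s.}}0 .
\]
\end{theorem}

In general, $\Phi_t(\bs M)$ is determined by the matrix Dyson equation
\eqref{mde} below. For regular densities, the equation of \cite{BH} can be used
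instead. Call the sequence of densities \emph{regular} if it is uniformly bounded
and equicontinuous, if $\inf_Ns_{\min}(R_0)>0$, and if the block Toeplitz
matrices $[R_{k-\ell}]$ of all orders are invertible. Let $\mathscr T$ map a
$2\times2$ array of $N\times N$ blocks to the $2\times2$ matrix of their traces
divided by $n$. For a regular sequence and a fixed $L\geq1$, it is proved in
\cite[Th.~5, Th.~6, Cor.~7]{BH} that
\begin{equation}\label{bh}
G=\left(\frac1{2\pi}\int_0^{2\pi}
\left(\mathscr T\bigl((I_2\otimes S(\theta))G\bigr)+
\begin{bmatrix}0&e^{-\imath L\theta}\\e^{\imath L\theta}&0\end{bmatrix}\right)^{-1}
\otimes S(\theta)\,d\theta-\begin{bmatrix}w&z\\\bar z&w\end{bmatrix}\otimes I_N\right)^{-1}
\end{equation}
has a unique solution among the Stieltjes transforms, in the variable $w$, of
positive matrix measures of mass $I_{2N}$. The function $(2N)^{-1}\tr G$ is the
Stieltjes transform of a symmetric probability measure $\bs{\check\nu}_{z,N}$.
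Moreover, for circularly symmetric Gaussian innovations and the circular sum, the
symmetrized singular value distribution $\check\nu_{z,N}$ of $\hR-z$ satisfies
$\check\nu_{z,N}-\bs{\check\nu}_{z,N}\to0$ weakly, almost surely.

\begin{corollary}\label{cor}
Let Assumptions \ref{a-S}--\ref{a-real} hold, let the densities be regular, and
let $\hR$ be the ordinary or the circular autocovariance matrix at a fixed lag
$L\geq1$. Then $z\mapsto-\int\log|s|\,\bs{\check\nu}_{z,N}(ds)$ agrees almost
everywhere with the logarithmic potential of a probability measure. This measure
can replace $\bs\mu_N$ in the almost sure convergence of Theorem~\ref{main}.
\end{corollary}

Thus \cite[Th.~8]{BH} holds without either of the conditions \eqref{nondeg}, for
both sums, and for non-Gaussian innovations.

\begin{remark}
We have not been able to remove Assumption~\ref{a-real}. In the complex case, $X$
and $X^*$ can be perturbed separately inside the determinant, and this is what
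lets us handle a singular $\cR$. For real innovations the two perturbations are
tied together. Discrete innovations and unbounded spectral densities are not
covered either.
\end{remark}

Section~\ref{sec-ex} gives examples. Theorems~\ref{small} and~\ref{wegner} are
proved in Section~\ref{sec-small}, and the other results in
Section~\ref{sec-pot}.

\subsection*{Notation}

We write $\|\cdot\|$ for the operator norm and the Euclidean norm,
$\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and
$\|Z\|_p=\tau(|Z|^p)^{1/p}$. The constants $C,c>0$ may change from line to line.
They do not depend on $N$ or $t$, but may depend on $z$, on $\beta$ and on the
data in \eqref{ratio} and in the assumptions. We take $N$ large whenever needed.

\section{Examples where the assumptions are satisfied}\label{sec-ex}

The innovations are complex in (i)--(iii).

\medskip\noindent
(i) Let $\bs x_k=\bs\xi_k+2D\bs\xi_{k-1}$, where $D$ is the $N\times N$ nilpotent
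shift. The matrix $B(\theta)^{-1}$ has an entry of modulus $2^{N-1}$, so
$s_{\min}(S(\theta))\leq4^{1-N}$ for every $\theta$. Both conditions in
\eqref{nondeg} fail, but Corollary~\ref{cor} applies.

\medskip\noindent
(ii) If the process is driven by fewer than $N$ shocks, $S$ is singular at every
frequency. If it is band-limited, $S$ vanishes on an arc. For the seasonal model
$\bs x_k=\bs\xi_k+\bs\xi_{k-\lfloor n/2\rfloor}$, the densities are not
equicontinuous. Theorem~\ref{main} covers all these cases under
Assumptions~\ref{a-S} and~\ref{a-xi}.

\medskip\noindent
(iii) Since $A$ is arbitrary, the lag may grow with $N$. The data may also be
tapered, or centered by their sample mean.

\medskip\noindent
(iv) A real process satisfies Assumption~\ref{a-real} if $S\geq N^{-C}I$. Zeros
of $S$ are not excluded: for $\bs x_k=\bs\xi_k-\bs\xi_{k-1}$, the eigenvalue
$s_{\min}(\cR)$ is of order $n^{-3}$.

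\section{Small singular values: proofs of Theorems \ref{small} and \ref{wegner}}
\label{sec-small}

\subsection{Outline of the proofs}

Apart from the real case, which has a short direct proof, both theorems are
proved in two steps.

In the first step we find a matrix $b>0$ such that the small singular values of
$b^{1/2}Mb^{-1/2}$ are harmless. For the random matrix, we show that $M$ stays
invertible under all polynomially small perturbations in the directions of the
noise. Stationarity implies that these directions are spanned by rank one
matrices, and this yields $b$. The passage from robust invertibility to a scaling
is an idea from the theory of the structured singular value \cite{Doyle,Meg}. For
the free model, $b$ solves an ordinary differential equation.

The condition number of $b$ may be huge, and the second step reduces it. Suppose
that the compression of $Y$ to a band of eigenvalues of $b$ is small. We show
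that the eigenvalues on the two sides of the band can then be brought closer at
almost no cost. Since the covariance of $Y$ is of order $1/N$, such a band exists
as long as the spectrum of $b$ is widely spread. This second step is the one that
fails for a Jordan block.

\subsection{Covariance structure of the linearization}

Write $c_\alpha=(s_\alpha+\imath s_\alpha')/\sqrt2$. Then $\bs Y$ has the form
considered in Theorem~\ref{wegner}, where the list $(V_\alpha)$ consists of the
matrices
\begin{equation}\label{V}
\frac1{\sqrt2}\begin{bmatrix}0&C_\alpha/z\\AC_\alpha^*&0\end{bmatrix},\qquad
\frac\imath{\sqrt2}\begin{bmatrix}0&C_\alpha/z\\-AC_\alpha^*&0\end{bmatrix}.
\end{equation}

\begin{lemma}\label{cov}
Let Assumption \ref{a-S} hold.
\begin{enumerate}
\item We have $\|\cR\|\leq S_{\max}/n$, and \eqref{dense} holds with a constant
$\kappa$ that depends only on $z$, $S_{\max}$ and the bounds in \eqref{ratio}.
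\item The real vector space $\cV=\RR I+\{\cS^*(Q):Q=Q^*\}$ has dimension at most
$4n$.
\item There are $p\leq m^4$ pairs of vectors $u_i,v_i\in\CC^m$ such that
\[
\sum_\alpha\vect V_\alpha(\vect V_\alpha)^*=
\sum_{i=1}^p\vect(u_iv_i^*)\,(\vect(u_iv_i^*))^* .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $\mathsf a(\theta)=(e^{-\imath k\theta})_{0\leq k<n}$, we have
\begin{equation}\label{sep}
\cR=\frac1{2\pi n}\int_0^{2\pi}\mathsf a(\theta)\mathsf a(\theta)^*\otimes S(\theta)\,d\theta,
\end{equation}
which gives the bound on $\|\cR\|$. Let $\cT(Q)=\EE XQX^*$ and
$\cT^*(Q)=\EE X^*QX$. For $Q\geq0$, both are at most $(S_{\max}/n)(\tr Q)I$. Each
pair in \eqref{V} is a unitary combination of the two matrices
\begin{equation}\label{halves}
\begin{bmatrix}0&C_\alpha/z\\0&0\end{bmatrix},\qquad
\begin{bmatrix}0&0\\AC_\alpha^*&0\end{bmatrix}.
\end{equation}
If $Q_{00}$ and $Q_{11}$ are the diagonal blocks of $Q$, it follows that
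\[
\cS(Q)=\diag\bigl(|z|^{-2}\cT(Q_{11}),\,A\cT^*(Q_{00})A^*\bigr),\qquad
\cS^*(Q)=\diag\bigl(\cT(A^*Q_{11}A),\,|z|^{-2}\cT^*(Q_{00})\bigr).
\]
This proves the first item. The range of $\cT$ lies in the span of the $R_\ell$
with $|\ell|<n$, and the range of $\cT^*$ consists of Toeplitz matrices. This
proves the second item.

By \eqref{sep}, $\cR$ belongs to the convex cone generated by the matrices
$xx^*\otimes yy^*$. This cone is closed, since it has a compact base. By
Carath\'eodory's theorem, \eqref{kraus} can therefore be realized with at most
$(Nn)^2$ matrices $C_\alpha$ of rank one. The matrices \eqref{halves} then have
rank at most one. The left side of the identity in the third item does not depend
on the choice made in \eqref{kraus}, so the identity follows.
\end{proof}

\subsection{Reducing the condition number of a similarity}\label{sec-flow}

This subsection is deterministic. Let $Y$ belong to a von Neumann algebra with a
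faithful normal tracial state $\tau$, and let $M=1-Y$. For positive invertible
$a$ and $b$, put
\[
\cL(a,b)=\tau\log b+\tau\log(a+Mb^{-1}M^*)=\tau\log a+\tau\log(b+M^*a^{-1}M).
\]
The two expressions show that $\cL$ is increasing in each argument. Note that
$\cL(t,t)=\Phi_t(M)$.

Fix $\delta\in(0,1)$ and $K\geq\max(1,\|M\|)$, and let $T=\log(K/\delta)$. Fix
also a self-adjoint element $b$ with finite spectrum. For each real function $h$
of $b$, and for $r\geq0$, define
\[
Z_h=e^hMe^{-h},\qquad
\psi(h)=\Phi_\delta(Z_h)=\cL(\delta e^{-2h},\delta e^{2h}),\qquad
\Psi(r)=\min_{0\leq h\leq r}\psi(h).
\]
The function $\psi$ does not change when a constant is added to $h$. The function
$\Psi$ is non-increasing, and the monotonicity of $\cL$ gives
\begin{equation}\label{lower}
\Psi(r)\geq\cL(\delta e^{-2r},\delta)=\Phi_{\delta e^{-r}}(M).
\end{equation}
For a projection $W$, let $\fd(W)=\tau\bigl(\1_{(1/2,\infty)}(|WYW|)\bigr)$. For
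matrices, this is the number of singular values of $WYW$ above $1/2$, divided by
the dimension.

\begin{lemma}\label{flow}
The function $\Psi$ is Lipschitz. Let $r>0$ be a point at which it is
differentiable, let $h$ attain $\Psi(r)$, and let
$\lambda\in(0,r)\setminus\spec h$. With $W=\1_{[\lambda-T,\lambda+T]}(h)$, we have
\begin{align}
-\Psi'(r)&\leq2\fd(W)+100\,\delta^2,\label{flow1}\\
-\Psi'(r)&\leq2K^2\delta^{-2}\exp\bigl(-4\dist(\lambda,\spec h)\bigr).\label{flow2}
\end{align}
\end{lemma}

\begin{proof}
Write $Z=Z_h$, $P_1=\delta^2(\delta^2+ZZ^*)^{-1}$ and
$P_2=\delta^2(\delta^2+Z^*Z)^{-1}$. The derivative of $Z_h$ in a direction $h'$ is
$h'Z-Zh'$. Hence the derivative of $\psi$ in that direction is
$2\tau(h'(P_2-P_1))$. So $\psi$ is Lipschitz, and by truncating $h$ we see that
$\Psi$ is Lipschitz as well.

Let $\Pi=\1_{(\lambda,\infty)}(h)$ and $J=\tau(\Pi(P_2-P_1))$. For small $s>0$ we
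have $0\leq h-s\Pi\leq r-s$. Thus $\Psi(r-s)\leq\psi(h-s\Pi)$, and
\[
-\Psi'(r)\leq-2J .
\]
We now bound $J$ from below. From here on we subtract $\lambda$ from $h$, so that
$\lambda=0$. Dimensions are measured with the trace. We use only the
rank--nullity formula, which holds for the Murray--von Neumann dimension.

The projection $\mathsf G$ onto the graph $\{(\delta v,Zv)\}$ has diagonal blocks
$P_2$ and $1-P_1$. Therefore
\[
(\tr\otimes\tau)\bigl(\mathsf G\,(\Pi\oplus\Pi)\bigr)=\tau(\Pi)+J .
\]
Suppose that the graph contains a subspace of dimension at least
$\tau(\Pi)-\fd$, all of whose vectors $x$ satisfy
$\|(\Pi^\perp\oplus\Pi^\perp)x\|^2\leq\varepsilon\|x\|^2$. Since $\mathsf G$
dominates the projection onto this subspace, whose dimension is at most one, we
get
\begin{equation}\label{test}
-J\leq\fd+\varepsilon .
\end{equation}

To prove \eqref{flow2}, take $x=(\delta v,Zv)$ with $v$ in the range of $\Pi$. If
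$\Delta=\dist(0,\spec h)$, then
$\|\Pi^\perp Zv\|\leq Ke^{-2\Delta}\|v\|\leq K\delta^{-1}e^{-2\Delta}\|x\|$. Now
apply \eqref{test} with $\fd=0$.

To prove \eqref{flow1}, let $E_-=\1_{(-\infty,-T)}(h)$,
$E_+=\1_{(T,\infty)}(h)$ and $W_-=W\Pi^\perp$. Consider the vectors $w$ such that
\[
E_-w=0,\qquad W_-Mw=0,\qquad\1_{(1/2,\infty)}(|WYW|)\,w=0 .
\]
The first condition defines a space of dimension $\tau(\Pi)+\tau(W_-)$. The other
two lower the dimension by at most $\tau(W_-)+\fd(W)$. Put $v=e^hw$ and
$x=(\delta v,Zv)=(\delta e^hw,e^hMw)$. We have
\[
\|E_+w\|\leq e^{-T}\|v\|\leq\|x\|/K,\qquad
\|WMw\|=\|W\Pi Mw\|\leq\|Zv\|\leq\|x\| .
\]
Since $w=Ww+E_+w$, the third condition gives
\[
\tfrac12\|Ww\|\leq\|WMWw\|\leq\|WMw\|+K\|E_+w\|\leq2\|x\| .
\]
Hence $\|w\|\leq5\|x\|$. Finally,
\[
\|\Pi^\perp\delta v\|\leq\delta\|w\|,\qquad
\|\Pi^\perp Zv\|=\|e^hE_-Mw\|\leq e^{-T}K\|w\|=\delta\|w\| .
\]
So \eqref{test} holds with $\fd=\fd(W)$ and $\varepsilon=50\delta^2$.
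\end{proof}

We shall use the following observation twice. If $r\geq3\ell T$ for an integer
$\ell$, we can pick a point $\lambda_j\notin\spec h$ in each interval
$((3j+1)T,(3j+2)T)$, $0\leq j<\ell$. The corresponding projections
$W_0,\ldots,W_{\ell-1}$ are mutually orthogonal, and \eqref{flow1} holds for each
of them.

\subsection{Technical results needed in the proof of Theorem \ref{small}}

List all the scalar innovations in one sequence $\bs\xi=(\xi_i)$. Then
$\vect X=\cB\bs\xi$, where $\cB$ is an operator on $\ell^2$ with $\cB\cB^*=\cR$.
Under Assumption~\ref{a-xi}(ii), let $\gamma$ be the vector of the finitely many
innovations that enter $X$. Under Assumption~\ref{a-xi}(i), factor $\cB$ through
an operator $O$ with $\operatorname{rank}\cR$ orthonormal rows, real in the real
case, and let $\gamma=O\bs\xi$. In both situations
$X=\sum_\alpha\gamma_\alpha C_\alpha$, where the $C_\alpha$ satisfy
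\eqref{kraus}.

Put $g=\sqrt2(\Re\gamma,\Im\gamma)$ in the complex case and $g=\gamma$ in the real
case. Then $g\in\RR^d$ with $d\leq N^C$, and $\EE\|g\|^2=d$. In the complex case
$Y=\sum_\alpha g_\alpha V_\alpha$, with the matrices \eqref{V}.

The first lemma controls all the logarithmic derivatives of a polynomial in $g$.
First order logarithmic derivatives of a determinant are used for a similar
purpose in \cite{Han2}.

\begin{lemma}\label{ball}
Let Assumption \ref{a-xi} hold. There is a constant $C_1$ with the following
property. If $F$ is a non-zero polynomial on $\CC^d$ of degree at most $m$, then
with probability at least $1-N^{-2}$,
\[
F(g+w)\neq0\quad\text{for all }w\in\CC^d\text{ with }\|w\|\leq N^{-C_1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E\subset\RR^d$ be a Borel set that meets each line parallel to a
coordinate vector $e$ in a set of length at most $\ell\leq1$. We claim that
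\begin{equation}\label{lines}
\PP[g\in\mathcal E]\leq C\sqrt\ell .
\end{equation}
Under (ii), condition on all the innovations but one. The probability is then at
most $C\ell$ in the real case. In the complex case it is at most $Cu\ell+u^{-2}$
for every $u>0$, and we take $u=\ell^{-1/3}$.

Under (i), the translation of $g$ by $se$ is produced by a translation of
$\bs\xi$ by a sequence $(a_i)$ whose $\ell^2$ norm is at most $s$. The squared
Hellinger distance is subadditive over products. Hence the total variation
distance between the laws of $g$ and $g+se$ is at most
\[
\Bigl(\sum_i\bigl\|\sqrt{f(\cdot-a_i)}-\sqrt f\bigr\|_{L^2}^2\Bigr)^{1/2}
\leq s\,\|\nabla\sqrt f\|_{L^2}.
\]
Averaging over $s\in[0,\sqrt\ell]$ gives \eqref{lines}.

Let $Q$ be a polynomial of degree at most $m$ in one real variable. If $Q$ is
scalar, each point of $\{|Q'|>u|Q|\}$ lies within $m/u$ of a root, so this set
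has length at most $2m^2/u$. If $Q$ is vector valued, let $\omega$ be a standard
complex Gaussian vector. At a point where $\|Q'\|>u\|Q\|$, we have
$|\omega^*Q'|>(u/4)|\omega^*Q|$ with probability at least $e^{-1/4}-e^{-4}>1/2$.
By Fubini's theorem, $\{\|Q'\|>u\|Q\|\}$ has length at most $16m^2/u$.

Apply this, along each coordinate direction, to the tensor $F^{(k)}$ of the
derivatives of order $k<m$. By \eqref{lines}, outside an event of probability
$Cdm^2u^{-1/2}$ we have $\|F^{(k+1)}(g)\|\leq u\sqrt d\,\|F^{(k)}(g)\|$ for all
$k$. In that case $F(g)\neq0$, and Taylor's formula gives
\[
|F(g+w)-F(g)|\leq\bigl(e^{u\sqrt d\|w\|}-1\bigr)|F(g)| .
\]
It remains to take for $u$ a large power of $N$.
\end{proof}

The second lemma turns a bound on principal minors into a diagonal scaling. It is
a form of the known fact that the structured singular value and its scaling bound
differ by at most a polynomial factor \cite{Meg}. The appendix gives a proof by
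the stable polynomial method of Gurvits \cite{Gur}, in the variant of \cite{AO}.

\begin{lemma}\label{minors}
Let $\Gamma\in\CC^{p\times p}$, and write $\Gamma_D=D\Gamma D^{-1}$ for positive
diagonal $D$. Then
\[
\inf_D\det\bigl(I+p^{-1}\Gamma_D\Gamma_D^*\bigr)\leq
e\sum_{\mathcal I\subset\{1,\ldots,p\}}|\det\Gamma_{\mathcal I,\mathcal I}|^2 .
\]
\end{lemma}

The matrix $b$ that we construct will depend on $Y$. The third lemma is therefore
uniform over the space $\cV$ of Lemma~\ref{cov}. Let $\mathscr P$ be the set of
the spectral projections, onto arbitrary sets of eigenvalues, of the elements of
$\cV$.

\begin{lemma}\label{thin}
Let Assumption \ref{a-S} hold, let $\EE|\xi|^4<\infty$, and fix
$\beta\in(0,1/8]$. With probability at least $1-CN^{-3/2}$, we have
$\|X\|_\HS^2\leq Cm$ and
\[
\|\Pi Y\Pi\|_\HS^2\leq Cm^{1-2\beta}\quad
\text{for all }\Pi\in\mathscr P\text{ with }\tau(\Pi)\leq m^{-\beta}.
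\]
\end{lemma}

\begin{proof}
Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'$ is the centered version of
$\xi_i\1_{|\xi_i|\leq m^\beta}$. Then $\EE|\xi_i''|^2\leq Cm^{-2\beta}$. Decompose
$X$ and $Y$ accordingly. We have $\tr\cR\leq Cm$ and $\|\cR\|_\HS\leq C$. So the
quadratic forms $\|X\|_\HS^2$ and $\|X''\|_\HS^2$ have bounded variances, and
their means are at most $Cm$ and $Cm^{1-2\beta}$. By Chebyshev's inequality,
outside an event of probability $Cm^{-2+4\beta}\leq CN^{-3/2}$,
\begin{equation}\label{hs}
\|X\|_\HS^2\leq Cm,\qquad\|Y'\|_\HS^2\leq Cm,\qquad\|Y''\|_\HS^2\leq Cm^{1-2\beta}.
\end{equation}

Fix a projection $\Pi$ of rank at most $m^{1-\beta}$. The map $\bs\xi'\mapsto Y'$
is real linear, with norm at most $Cm^{-1/2}$ from $\ell^2$ to the
Hilbert--Schmidt norm. Hence
$\EE\|\Pi Y'\Pi\|_\HS^2\leq C(\tr\Pi)^2/m\leq Cm^{1-2\beta}$. Talagrand's
inequality \cite{Tal} states that a convex $\Lambda$-Lipschitz function of
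independent variables, each confined to a set of diameter $\Delta$, exceeds its
median by $s$ with probability at most $4\exp(-s^2/(4\Lambda^2\Delta^2))$. It
gives
\begin{equation}\label{onePi}
\PP\bigl[\|\Pi Y'\Pi\|_\HS>Cm^{1/2-\beta}\bigr]\leq4\exp(-cm^{2-4\beta}).
\end{equation}

Next we build a net. Each $\Pi\in\mathscr P$ equals $Q(b)$, where $b\in\cV$ and
$Q$ is a real polynomial of degree less than $m$. The real and imaginary parts of
the entries of $Q(b)$ are polynomials of degree at most $m$ in at most $5m$ real
variables, namely the coordinates of $b$ and the coefficients of $Q$. Subtract
from them each of the points of $m^{-2}\ZZ\cap[-1,1]$. This produces at most
$6m^4$ polynomials. By Warren's theorem \cite{War,Alon}, $s\geq k$ real
polynomials of degree at most $D$ in $k$ variables have at most $(8eDs/k)^k$ sign
patterns. So there are at most $\exp(Cm\log m)$ patterns here. Two projections
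with the same pattern are within $2/m$ of each other in Hilbert--Schmidt norm.

Choose one projection of $\mathscr P$ with $\tau(\Pi)\leq m^{-\beta}$ for each
pattern that such projections realize. The union bound in \eqref{onePi}, together
with \eqref{hs}, completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

We apply Lemma~\ref{ball} to $\det M$, which is a polynomial in $g$ of degree at
most $m$ and equals $1$ at the origin. Put $\rho=N^{-C_1}$. We work on the event
where the conclusions of Lemmas~\ref{ball} and~\ref{thin} hold and
$\|g\|\leq N\sqrt d$. Its complement has probability at most $CN^{-3/2}$.

\subsubsection{The complex case: construction of the similarity}

Let $G=M^{-1}$. By the third item of Lemma~\ref{cov}, the ellipsoids
$\{\sum w_\alpha V_\alpha:\|w\|\leq\rho\}$ and
$\{\sum\zeta_iu_iv_i^*:\|\zeta\|\leq\rho\}$ coincide. Define
$\Gamma=[v_i^*Gu_j]_{i,j=1}^p$. For $\|\zeta\|\leq\rho$, Lemma~\ref{ball} gives
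\[
\det(I-\Gamma\diag\zeta)=\frac{\det(M-\sum_i\zeta_iu_iv_i^*)}{\det M}\neq0 .
\]
By homogeneity, the spectral radius of $\Gamma\diag\zeta$ is at most
$\|\zeta\|/\rho$ for every $\zeta$.

Put $\Gamma'=\rho p^{-3/2}\Gamma$. When $|\zeta_i|=1$ for all $i$, we obtain
$|\det(I-\Gamma'\diag\zeta)|\leq(1+1/p)^p\leq e$. By Parseval's identity on the
torus, $\sum_{\mathcal I}|\det\Gamma'_{\mathcal I,\mathcal I}|^2\leq e^2$. Since
$e^3<21$, Lemma~\ref{minors} provides $D$ with $\|\Gamma'_D\|_\HS^2\leq21p$. The
matrix $[|\Gamma_{ij}|^2]$ is similar to $[|(\Gamma_D)_{ij}|^2]$, so its spectral
radius is at most $21p^4/\rho^2$.

Consider the positive linear map
\[
\cN(Q)=\cS^*(G^*QG)=\sum_i(u_i^*G^*QGu_i)\,v_iv_i^* .
\]
We have $\cN(v_jv_j^*)=\sum_i|\Gamma_{ji}|^2v_iv_i^*$, so $\cN$ has the same
non-zero eigenvalues as $[|\Gamma_{ij}|^2]$. With $\Lambda=42p^4/\rho^2$, the
series $b=\sum_{k\geq0}\Lambda^{-k}\cN^k(I)$ therefore converges. Its sum
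satisfies
\[
b\geq I,\qquad b=I+\Lambda^{-1}\cN(b)\in\cV,\qquad\cN(b)\leq\Lambda b .
\]
Consequently
\[
\sum_\alpha\|b^{1/2}GV_\alpha b^{-1/2}\|_\HS^2=\tr\bigl(b^{-1}\cN(b)\bigr)\leq\Lambda m .
\]
Since $G=I+GY=I+\sum_\alpha g_\alpha GV_\alpha$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{scaled}
\|b^{1/2}M^{-1}b^{-1/2}\|\leq1+\|g\|\sqrt{\Lambda m}\leq m^{C_2}
\end{equation}
for some constant $C_2\geq1$.

\subsubsection{The complex case: end of the proof}

We use Section~\ref{sec-flow} with this $b$, with $K=m$ and with
$\delta=m^{-C_2-1}$. Then $T\leq C\log m$. For $h_0=\frac12\log b$ we have
$\det Z_{h_0}=\det M$, so \eqref{scaled} gives
\begin{equation}\label{inf}
\lim_{r\to\infty}\Psi(r)\leq\psi(h_0)\leq\Phi_0(M)+m^{-2}.
\end{equation}

Let $r_0=6Tm^\beta$, and suppose first that $r_0\leq r\leq m^2$. Take
$\ell=\lfloor r/(3T)\rfloor$ orthogonal projections $W_j$ as described after
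Lemma~\ref{flow}. Keep the $\ell'=\lfloor\ell m^{-\beta}\rfloor$ of them that have
the smallest traces, and note that $\ell'\geq rm^{-\beta}/(12T)$. Their sum $\Pi$
belongs to $\mathscr P$ and satisfies $\tau(\Pi)\leq m^{-\beta}$. Summing over the
projections that we kept and using Lemma~\ref{thin}, we get
\[
\sum_j\fd(W_j)\leq\frac4m\sum_j\|W_jYW_j\|_\HS^2\leq\frac4m\|\Pi Y\Pi\|_\HS^2
\leq Cm^{-2\beta}.
\]
Apply \eqref{flow1} to the smallest term of this sum. For almost every
$r\in[r_0,m^2]$, this yields
\[
-\Psi'(r)\leq CTm^{-\beta}/r+100\,\delta^2 .
\]

Suppose now that $r\geq m^2$. Since $h$ has at most $m$ eigenvalues, some
$\lambda\in(0,r)$ lies at distance at least $r/(4m)$ from all of them. By
\eqref{flow2}, $-\Psi'(r)\leq m^Ce^{-r/m}$.

We integrate these two bounds and use \eqref{lower} and \eqref{inf}:
\[
\Phi_{\delta e^{-r_0}}(M)\leq\Psi(r_0)\leq\Phi_0(M)+Cm^{-\beta}\log^2m .
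\]
For large $N$ we have $\delta e^{-r_0}\geq\exp(-N^{2\beta})$, and the error term
is less than $N^{-\beta/2}$. This proves the theorem in the complex case.

\subsubsection{The real case}

Let $F(X)=\det(z-XAX^\T)$, regarded as a polynomial in $X\in\CC^{N\times n}$, and
let $H=(z-\hR)^{-1}$. By Lemma~\ref{ball}, $F(X+W)\neq0$ for every complex matrix
$W$ with $\|W\|_\HS\leq\rho_1:=\rho\,s_{\min}(\cR)^{1/2}$.

Let $E$ be a real $N\times j$ matrix with orthonormal columns, where
$j\in\{1,2\}$. In an orthonormal basis that begins with the columns of $E$, the
passage from $X$ to $X-sEE^\T X$ multiplies $j$ rows by $1-s$. Hence
$s\mapsto F(X-sEE^\T X)/F(X)$ is a polynomial of degree at most $2j$. It equals
$1$ at $s=0$, and it has no root with $|s|\leq\rho_1/\|X\|_\HS$. By Jacobi's
formula for the minors of an inverse, it equals $z^j\det(E^\T HE)$ at $s=1$.
Therefore
\[
|\det(E^\T HE)|\leq\Theta^j,\qquad
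\Theta=|z|^{-1}(1+\|X\|_\HS/\rho_1)^2\leq\exp(N^{o(1)}).
\]
Taking $j=1$ gives $|H_{kk}|\leq\Theta$ and $|H_{k\ell}+H_{\ell k}|\leq4\Theta$.
Taking $j=2$ then gives $|H_{k\ell}H_{\ell k}|\leq2\Theta^2$. So every entry of
$H$ has modulus at most $5\Theta$. Since
\begin{equation}\label{inv}
M^{-1}=\begin{bmatrix}zH&HX\\zAX^*H&I+AX^*HX\end{bmatrix},
\end{equation}
we get $\|M^{-1}\|\leq\exp(N^{o(1)})$. The theorem follows from the inequality
$\Phi_\eta(M)-\Phi_0(M)\leq\eta^2\|M^{-1}\|^2$. \qed

\subsection{Proof of Theorem \ref{wegner}}

Let $\bs M=1-\bs Y$ and $\mathsf E=\mathrm{id}\otimes\varphi$. We use two standard
facts. The first is the free Khintchine inequality \cite[Lem.~2.5]{BBvH}. For a
projection $W\in\CC^{m\times m}$, it gives
\begin{equation}\label{khin}
\|W\bs YW\|\leq\|\cS(W)\|^{1/2}+\|\cS^*(W)\|^{1/2}\leq2\sqrt{\kappa\,\tau(W)} .
\end{equation}
In particular, we may take $K=1+2\sqrt\kappa$ in Section~\ref{sec-flow}.

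The second fact is the matrix Dyson equation \cite{HT}. For positive definite
$a,b\in\CC^{m\times m}$, the matrix
$\mathcal G=\mathsf E\left[\begin{smallmatrix}-\imath a&\bs M\\\bs M^*&-\imath b\end{smallmatrix}\right]^{-1}$
satisfies
\begin{equation}\label{mde}
\mathcal G^{-1}=\begin{bmatrix}-\imath a&I\\I&-\imath b\end{bmatrix}
-\sum_\alpha\begin{bmatrix}0&V_\alpha\\V_\alpha^*&0\end{bmatrix}\mathcal G
\begin{bmatrix}0&V_\alpha\\V_\alpha^*&0\end{bmatrix}.
\end{equation}
The diagonal blocks of $\mathcal G$ are $\imath Q_1$ and $\imath Q_2$, where
\[
Q_1=\mathsf E(a+\bs Mb^{-1}\bs M^*)^{-1},\qquad
Q_2=\mathsf E(b+\bs M^*a^{-1}\bs M)^{-1},
\]
and its off-diagonal blocks are adjoint to each other. So the right side of
\eqref{mde} has diagonal blocks $-\imath(a+\cS(Q_2))$ and
$-\imath(b+\cS^*(Q_1))$, and mutually adjoint off-diagonal blocks. Taking a Schur
complement, we get $Q_1\leq(a+\cS(Q_2))^{-1}$. Hence
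\begin{equation}\label{flux}
\tau\bigl(Q_2\,\cS^*(Q_1)\bigr)=\tau\bigl(Q_1\,\cS(Q_2)\bigr)\leq1 .
\end{equation}

Let $\ell=\lceil16\kappa\rceil$. For small $t>0$, define $\delta\in(0,1)$ by
\[
2t=\delta e^{-3\ell T}=\delta^{3\ell+1}K^{-3\ell}.
\]

\subsubsection{Construction of the similarity}

Keep $a=tI$ fixed, and let $b(s)$ solve
\[
b'(s)=\cS^*(Q_1),\qquad b(0)=tI,
\]
where $Q_1$ is evaluated at $(t,b(s))$. The right side is a smooth function of
$b>0$, and it lies between $0$ and $(\kappa/t)I$. So the solution exists on
$[0,1]$ and satisfies $tI\leq b(s)\leq(2\kappa/t)I$. By \eqref{flux},
\[
\frac d{ds}\cL(t,b(s))=\tau\bigl(Q_2\,\cS^*(Q_1)\bigr)\leq1,\qquad
\frac d{ds}\tau\log b(s)=\tau\bigl(b^{-1}\cS^*(Q_1)\bigr).
\]
Put $r_1=\frac12\log(2\kappa/t^2)$. The total increase of $\tau\log b(s)$ is at
most $2r_1$. Thus, for some $s\in[0,\delta]$, the matrix $b=b(s)$ satisfies
\begin{equation}\label{choice}
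\cL(t,b)\leq\Phi_t(\bs M)+\delta,\qquad
\tau\bigl(Q_1\,\cS(b^{-1})\bigr)\leq\Lambda:=2r_1/\delta .
\end{equation}

Let $\bs P=(t+\bs Mb^{-1}\bs M^*)^{-1}$, so that $\mathsf E\bs P=Q_1$ and
$\|\bs P^{1/2}\bs Mb^{-1/2}\|\leq1$. With $a_\varepsilon=\cS(b^{-1})+\varepsilon I$,
the Cauchy--Schwarz inequality gives
\[
\|\bs P^{1/2}\bs Yb^{-1/2}\|_1^2\leq
\|\bs P^{1/2}a_\varepsilon^{1/2}\|_2^2\,\|a_\varepsilon^{-1/2}\bs Yb^{-1/2}\|_2^2
=\tau(Q_1a_\varepsilon)\,\tau\bigl(a_\varepsilon^{-1}\cS(b^{-1})\bigr)
\leq\Lambda+\varepsilon/t .
\]
Let $\varepsilon\to0$ and use $1=\bs M+\bs Y$. We obtain
$\|\bs P^{1/2}b^{-1/2}\|_1\leq1+\sqrt\Lambda$.

Now take $h_0=\frac12\log(b/t)$, which satisfies $0\leq h_0\leq r_1$. Using
$\log(1+x^2)\leq x$ for $x\geq0$, and then \eqref{choice}, we get
\begin{align*}
\Psi(r_1)\leq\psi(h_0)
&\leq\tau\log b+\tau\log(\delta^2b^{-1}+\bs P^{-1})\\
&=\cL(t,b)+\tau\log(1+\delta^2\bs P^{1/2}b^{-1}\bs P^{1/2})
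\leq\Phi_t(\bs M)+2\delta+\sqrt{2\delta r_1}.
\end{align*}

\subsubsection{End of the proof}

For $r\geq3\ell T$, one of the $\ell$ orthogonal projections $W_j$ described after
Lemma~\ref{flow} has trace at most $1/\ell$. By \eqref{khin} it satisfies
$\fd(W_j)=0$. So $-\Psi'(r)\leq100\delta^2$ for almost every $r\geq3\ell T$.
Together with \eqref{lower}, this gives
\[
\Phi_{2t}(\bs M)\leq\Psi(3\ell T)\leq\Psi(r_1)+100\,\delta^2r_1
\leq\Phi_t(\bs M)+2\delta+\sqrt{2\delta r_1}+100\,\delta^2r_1 .
\]
Since $\delta$ is a constant multiple of $t^{1/(3\ell+1)}$, we conclude that
$\Phi_{2t}(\bs M)-\Phi_t(\bs M)\leq Ct^c$ for small $t$, with constants that
depend only on $\kappa$. The left side never exceeds $\log4$, so the bound extends
to all $t\leq1$. Summing it over the scales $2^{-j}t$, $j\geq1$, proves the
theorem. \qed

\section{Proofs regarding the logarithmic potential}\label{sec-pot}

\subsection{Proof of Theorem \ref{compare}}

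Let $\mathcal H=\left[\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right]$ and
$Q=(\mathcal H-\imath t)^{-1}$. We regard
\[
F(\bs\xi)=\Phi_t(M)=m^{-1}\log|\det(\mathcal H-\imath t)|
\]
as a function of the innovations. It is a Lipschitz function of $X$, so infinite
sums can be handled by approximation in $L^2$.

The matrix $\mathcal H$ is a real affine function of $\bs\xi$, whose linear part
has norm at most $Cm^{-1/2}$. Let $\sigma_i$ be the norm of the restriction of
this linear part to the $i$-th coordinate. Then $\sigma_i^2\leq C/m$ and
$\sum_i\sigma_i^2\leq Cm$. Since $\|Q\|\leq1/t$, differentiation gives
\[
\sum_i\|\nabla_iF\|^2\leq\frac Cm\cdot\frac{\|Q\|_\HS^2}{m^2}\leq\frac C{m^2t^2},
\qquad\|\nabla_i^kF\|\leq\frac{C\sigma_i^k}{mt^k}\quad(k=2,3).
\]

Let $\bs\xi^{(i)}$ be obtained from $\bs\xi$ by replacing $\xi_i$ with an
independent copy $\xi_i'$. The conditional variance of $F$ given the other
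coordinates is at most the mean square, over $\xi_i'$, of
\[
F(\bs\xi^{(i)})-F(\bs\xi)+\langle\nabla_iF(\bs\xi),\xi_i\rangle
=\langle\nabla_iF(\bs\xi),\xi_i'\rangle
+O\Bigl(\frac{\sigma_i^2|\xi_i-\xi_i'|^2}{mt^2}\Bigr).
\]
The Efron--Stein inequality then yields
\[
\var F\leq C\sum_i\EE\|\nabla_iF\|^2+\frac C{m^2t^4}\sum_i\sigma_i^4
\leq\frac C{m^2t^4}.
\]

We treat the mean in three steps. First, replace the $\xi_i$ one at a time by
Gaussian variables with the same real covariance matrix. This changes $\EE F$ by
at most $C\sum_i\sigma_i^3/(mt^3)\leq Cm^{-1/2}t^{-3}$.

Second, interpolate between this Gaussian matrix $X$ and the circularly symmetric
one with the same $\cR$. The derivative of $\EE F$ along the interpolation is
$-(2m)^{-1}\Re\,\EE\tr(Q\mathcal D(Q))$, where $\mathcal D$ is the difference
between the two maps $P\mapsto\EE(\mathcal H-\EE\mathcal H)P(\mathcal H-\EE\mathcal H)$.
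Only the terms of type $\EE XPX$ and their adjoints survive in $\mathcal D$,
composed with multiplications by bounded matrices. The $\ell$-th column of
$\EE XPX$ is $n^{-1}\sum_k\EE[\bs x_k\bs x_\ell^\T]\,p_k$, where $p_k^\T$ is the
$k$-th row of $P$. The matrices $\EE[\bs x_k\bs x_0^\T]$ are the Fourier
coefficients of $(\EE\xi^2)B(\theta)B(-\theta)^\T$, whose norm is at most
$S_{\max}$. Hence $\|\EE XPX\|_\HS\leq(S_{\max}/n)\|P\|_\HS$, and this step
changes $\EE F$ by at most $C/(mt^2)$.

Third, we use \cite[Th.~2.8]{BBvH}. For a Hermitian matrix $\mathcal H$ with
jointly Gaussian entries, and for its free model, this theorem bounds the
difference between the expected resolvents at $\imath s$, in operator norm, by
\[
\|\mathrm{Cov}(\mathcal H)\|\;\|\EE(\mathcal H-\EE\mathcal H)^2\|\;s^{-5}.
\]
Here the bound is at most $C/(ms^5)$, and the free model is the Hermitization of
$\bs M$. We have $\partial_s\Phi_s(M)=m^{-1}\Im\tr(\mathcal H-\imath s)^{-1}$, and
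$\Phi_s-2\log s\to0$ as $s\to\infty$ in both models. Integrating over $s\geq t$
gives an error of at most $C/(mt^4)$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $t=N^{-1/16}$. By Theorem~\ref{compare} and Chebyshev's inequality, outside an
event of probability $CN^{-3/2}$ we have
\[
|\Phi_s(M)-\Phi_s(\bs M)|\leq2N^{-1/8}\qquad\text{for }s\in\{t,2t\}.
\]
By Lemma~\ref{cov} and Theorem~\ref{wegner}, there is then $c_1\in(0,1/8]$ such
that
\[
|\Phi_t(M)-\Phi_0(\bs M)|\leq CN^{-c_1},\qquad
\Phi_{2t}(M)-\Phi_t(M)\leq CN^{-c_1}.
\]
Take $\beta=c_1/4$ and $\eta=\exp(-N^{2\beta})$. The function $\Phi_s(M)$ is
increasing and convex in $\log s$, so
\[
0\leq\Phi_t(M)-\Phi_\eta(M)\leq\frac{\log(t/\eta)}{\log2}
\bigl(\Phi_{2t}(M)-\Phi_t(M)\bigr)\leq CN^{-c_1/2}.
\]
Theorem~\ref{small} bounds $\Phi_\eta(M)-\Phi_0(M)$. In view of \eqref{pot}, this
proves \eqref{rate}.

By the Borel--Cantelli lemma and Fubini's theorem, almost surely
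$U_{\mu_N}-U_{\bs\mu_N}\to0$ almost everywhere on $\CC$. By \eqref{khin},
$\|\bs X\|\leq C$, so the $\bs\mu_N$ are supported in a fixed disk. By Weyl's
inequality and Lemma~\ref{thin}, almost surely
\[
\int|w|\,\mu_N(dw)\leq\|\hR\|_1\leq\|X\|_\HS^2/N\leq C
\]
for all large $N$. Hence both sequences of measures are tight, and both sequences
of potentials are bounded in $L^2_{\rm loc}(\CC)$. It follows that
$U_{\mu_N}-U_{\bs\mu_N}\to0$ in $L^1_{\rm loc}(\CC)$. Taking Laplacians gives the
asserted convergence for smooth compactly supported $\phi$, and tightness extends
it to bounded continuous $\phi$. \qed

\subsection{Proof of Corollary \ref{cor}}

The measure $\bs\mu_N$ does not depend on the law of $\xi$. We may therefore take
$\xi$ circularly symmetric Gaussian. A standard net argument then shows that
almost surely $\|\hR\|\leq C$ for large $N$. The ordinary and circular matrices
differ by a matrix of rank at most $L$, so
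$\check\nu_{z,N}-\bs{\check\nu}_{z,N}\to0$ for both.

For a measure $\nu$ on $\RR$, write $I_t(\nu)=\int\log(1+t^2/s^2)\,\nu(ds)$. By
\eqref{inv}, $z(z-\hR)^{-1}$ is a submatrix of $M^{-1}$. Hence
\[
I_t(\check\nu_{z,N})\leq\frac mN\bigl(\Phi_{t/|z|}(M)-\Phi_0(M)\bigr).
\]
By Theorems~\ref{wegner}, \ref{compare} and~\ref{main}, for each small $t$ we get
\begin{equation}\label{ui}
\limsup_NI_t(\check\nu_{z,N})\leq Ct^c\quad\text{almost surely},
\end{equation}
where $C$ and $c$ depend only on $z$, $S_{\max}$ and the bounds in \eqref{ratio}.

Now fix $N$. Apply the above to the spectral density $S\otimes I_k$ with window
length $kn$, and let $k\to\infty$. The intermediate dimensions can be filled in by
appending white noise coordinates. By uniqueness, the solution of \eqref{bh} for
this model is $G\otimes I_k$. So $\bs{\check\nu}_{z,N}$ is the almost sure weak
limit of its symmetrized singular value distributions. Consequently, the supports
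of the $\bs{\check\nu}_{z,N}$ are bounded uniformly in $N$, and Fatou's lemma
gives $I_t(\bs{\check\nu}_{z,N})\leq Ct^c$ uniformly in $N$.

This bound and \eqref{ui} allow us to use $\log|s|$ as a test function, both as
$k\to\infty$ and as $N\to\infty$. As $k\to\infty$, the potentials of the spectral
measures of the enlarged model converge to $-\int\log|s|\,\bs{\check\nu}_{z,N}(ds)$.
These measures are eventually supported in a fixed disk. So the limit agrees
almost everywhere with the potential of a probability measure on that disk. As
$N\to\infty$, the difference between this potential and $U_{\mu_N}$ tends to zero,
and by \eqref{rate} so does its difference with $U_{\bs\mu_N}$. We conclude as in
the proof of Theorem~\ref{main}. \qed

\appendix
\section{Proof of Lemma \ref{minors}}

Call a polynomial in variables $x_i,y_i$ \emph{stable} if it does not vanish when
$\Im x_i>0>\Im y_i$ for all $i$. Differentiating a stable polynomial, or giving a
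real value to one of its variables, produces a stable polynomial or zero
\cite[Lem.~2.4]{Wag}. By the Cauchy--Binet formula,
\[
F_0(x,y):=\det\bigl(I+\diag(y)\,\Gamma\diag(x)\,\Gamma^*\bigr)
=\sum_{|\mathcal I|=|\mathcal J|}|\det\Gamma_{\mathcal I,\mathcal J}|^2
\prod_{i\in\mathcal I}y_i\prod_{j\in\mathcal J}x_j .
\]
This polynomial is stable, because $\diag(y)^{-1}+\Gamma\diag(x)\Gamma^*$ has a
positive definite imaginary part on the stated domain.

For $j=1,\ldots,p$, write
\[
F_{j-1}=a_0+a_1x_j+a_2y_j+a_3x_jy_j,\qquad F_j=a_0+a_3,
\]
where the $a_i$ are polynomials in the remaining variables. Each $F_j$ has
non-negative coefficients and a constant term at least one, and
$F_p=\sum_{\mathcal I}|\det\Gamma_{\mathcal I,\mathcal I}|^2$. If $F_{j-1}$ is
stable, then so is $a_1x_j^2+(a_0+a_3)x_j+a_2$, as we see by putting $y_j=1/x_j$.
The derivative of this polynomial at $x_j=0$ is $F_j$. Hence all the $F_j$ are
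stable.

Give positive values to the remaining variables. We claim that
$a_1a_2\leq a_0a_3$. Otherwise, for $\Im x_j>0$, the root
$y_j=-(a_0+a_1x_j)/(a_2+a_3x_j)$ would have a negative imaginary part, which
contradicts stability. Taking the infimum over positive $x_j,y_j$ with
$x_jy_j=1/p$, we obtain
\[
\inf F_{j-1}=a_0+2\sqrt{a_1a_2/p}+a_3/p
\leq\bigl(\sqrt{a_0}+\sqrt{a_3/p}\bigr)^2\leq(1+1/p)F_j .
\]
By iteration, the infimum of $F_0$ under all these constraints is at most $eF_p$.
Finally, if $y_i=D_{ii}^2/\sqrt p$ and $x_i=D_{ii}^{-2}/\sqrt p$, then
$F_0(x,y)=\det(I+p^{-1}\Gamma_D\Gamma_D^*)$. \qed

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon. Tools from higher algebra. In \emph{Handbook of
Combinatorics}, Elsevier, 1995.

\bibitem{AO} N.~Anari and S.~Oveis Gharan. A generalization of permanent
inequalities and applications in counting and optimization. In \emph{Proc.\ 49th
ACM STOC}, 2017.

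\bibitem{BBvH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel. Matrix
concentration inequalities and free probability. \emph{Invent. Math.}, 234, 2023.
arXiv:2108.06312.

\bibitem{BB} M.~Bhattacharjee and A.~Bose. Large sample behaviour of high
dimensional autocovariance matrices. \emph{Ann. Statist.}, 44:598--628, 2016.

\bibitem{BC} C.~Bordenave and D.~Chafa\"\i. Around the circular law.
\emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem{BH20} A.~Bose and W.~Hachem. Smallest singular value and limit
eigenvalue distribution of a class of non-Hermitian random matrices with
statistical application. \emph{J. Multivariate Anal.}, 178, 2020.
arXiv:1812.07237.

\bibitem{BH} A.~Bose and W.~Hachem. Spectral measure of empirical autocovariance
matrices of high dimensional Gaussian stationary processes. arXiv:2110.08523,
2021.

\bibitem{Brown} L.~G. Brown. Lidskii's theorem in the type II case. In
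\emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Longman, 1986.

\bibitem{CKMYZ} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan and P.~Zhong. Brown
measures and spectral convergence for arbitrary GUE polynomials.
arXiv:2611.12785, 2026.

\bibitem{CHNR} N.~Cook, W.~Hachem, J.~Najim and D.~Renfrew. Non-Hermitian random
matrices with a variance profile (I): deterministic equivalents and limiting
ESDs. \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{Doyle} J.~Doyle. Analysis of feedback systems with structured
uncertainties. \emph{IEE Proc. D}, 129:242--250, 1982.

\bibitem{Gur} L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and
stable (aka hyperbolic) homogeneous polynomials: one theorem for all.
\emph{Electron. J. Combin.}, 15:R66, 2008.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random
matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. \emph{Ann. of
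Math.}, 162:711--775, 2005.

\bibitem{Han1} Y.~Han. Brown measure convergence for the spectrum of polynomials
in Ginibre matrices. arXiv:2606.01664, 2026.

\bibitem{Han2} Y.~Han. Universality of Brown measure convergence for non-Gaussian
matrix polynomials with adjoints. arXiv:2611.20657, 2026.

\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures
of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

\bibitem{Meg} A.~Megretski. On the gap between structured singular values and
their upper bounds. In \emph{Proc.\ 32nd IEEE Conf.\ Decision and Control}, 1993.

\bibitem{SS} D.~Shlyakhtenko and P.~Skoufranis. Freely independent random
variables with non-atomic distributions. \emph{Trans. Amer. Math. Soc.},
367:6267--6291, 2015.

\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.

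\bibitem{Tik} K.~Tikhomirov. On pseudospectrum of inhomogeneous non-Hermitian
random matrices. arXiv:2307.08211, 2023.

\bibitem{Wag} D.~G. Wagner. Multivariate stable polynomials: theory and
applications. \emph{Bull. Amer. Math. Soc.}, 48:53--84, 2011.

\bibitem{War} H.~E. Warren. Lower bounds for approximation by nonlinear
manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem{YY} J.~Yao and W.~Yuan. On eigenvalue distributions of large
auto-covariance matrices. arXiv:2011.09165, 2020.

\end{thebibliography}

\end{document}
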